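\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that multi-pulse solutions of lattice dynamical systems lie on isolas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-pulse steady states of bistable lattice equations are homoclinic orbits of reversible planar maps. A theorem of Bramburger states that generically they lie on closed bifurcation curves, even when single pulses snake. We give a short, self-contained proof that treats any number of pulses at once. Two exact sign conditions bound the plateau widths along a branch, and the Jordan curve theorem organizes the symmetry-breaking branches. The theorem also provides a pitchfork whose branches join saddle-nodes of opposite curvature. We prove this, and show by an explicit example that not every pitchfork has this property.
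\end{abstract}

\section{Introduction}

A spatially extended system with two stable homogeneous states often has steady states that are close to one of them on a bounded set and close to the other elsewhere. A standard example is the discrete Nagumo equation
\begin{equation}\label{nagumo}
\dot U_n=d(U_{n+1}+U_{n-1}-2U_n)+U_n(U_n-\mu)(1-U_n),\qquad n\in\mathbb Z .
\end{equation}
Its steady states are the bounded orbits of a reversible planar map $(U_{n-1},U_n)\mapsto(U_n,U_{n+1})$. Fronts are heteroclinic orbits of this map. A state with $k$ separate plateaus near $1$, called a $k$-pulse, is a homoclinic orbit of the origin.

For small $d$ the single pulses \emph{snake}: along their branch $\mu$ oscillates while the plateau grows without bound. Beck et al.\ \cite{Beck} derived such diagrams from the bifurcation curve of fronts for partial differential equations, and Bramburger and Sandstede \cite{BS} did so for lattices. Multi-pulses behave differently. Knobloch et al.\ \cite{KLSW} showed in the continuous setting that symmetric $2$-pulses lie on closed curves, or \emph{isolas}. The lattice theorem for all $k\ge2$ is due to Bramburger \cite[Theorem~2.1]{B}, and the stability of these states is studied in \cite{RHB}. The argument in \cite{B} takes its local and global lemmas from \cite{BS}, treats symmetric and asymmetric $2$-pulses separately, finds the pitchforks by a Lyapunov--Schmidt reduction, and outlines the case $k\ge3$. We know of no other proof.

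The main obstacle is that several of the $2k$ fronts in a pulse can reach a fold together. Exponentially small interactions then decide where the branch goes. Our proof never computes these interactions. It rests on three observations.
\begin{enumerate}
\item Only the middle passage near a fixed point can be symmetric, so the centres of the others cannot drift along the lattice.
\item The first front lies on the unstable manifold of the origin, and the reflected second front lies strictly to one side of it. This stops one of the two from going round the loop of fronts. Together with the first observation, it bounds every branch.
\item All pulses of a given type lie in one plane, so the symmetry-breaking branches are disjoint chords of an isola.
\end{enumerate}

Several ingredients are borrowed. The boundary value problem in Lemma~\ref{lem:pass} is Shilnikov's \cite{Sh}, in the reversible form used in \cite{BS}. That a symmetric passage makes the whole orbit symmetric is used for $2$-pulses in \cite[Lemma~4.9]{B}. The genericity argument is of Kupka--Smale type, as in \cite{Dev}, and the local picture of symmetric homoclinic tangencies is classical; see \cite{SDM}. We prove what we need and use no result of \cite{B,BS} in the proof.

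Section~\ref{sec:main} states the hypotheses and the theorem. Section~\ref{sec:lattice} concerns lattice equations and contains the example. The proof is in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} discusses its scope.

\section{Main Results}\label{sec:main}

Let $J$ be a compact interval and $F:\mathbb R^2\times J\to\mathbb R^2$ a smooth family of diffeomorphisms. We study
\[
u_{n+1}=F(u_n,\mu),
\]
and often suppress $\mu$. The first three hypotheses are those of \cite{B}.

\begin{hyp}\label{h1}
There is a linear involution $\cR$, with a one-dimensional fixed space, such that $F^{-1}=\cR F\cR$.
\end{hyp}

The \emph{mirror image} $\{\cR u_{-n}\}$ of an orbit is again an orbit. An orbit is \emph{symmetric} if it is a shift of its mirror image. It is then \emph{on-site} if $\cR u_n=u_n$ for some $n$, and \emph{off-site} otherwise.

\begin{hyp}\label{h2}
For all $\mu\in J$, two points $0,u_*\in\operatorname{Fix}\cR$ are hyperbolic fixed points with positive eigenvalues.
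\end{hyp}

By reversibility both are saddles, and $\cR$ exchanges their stable and unstable manifolds.

\begin{hyp}\label{h3}
There is a smooth regular curve $\Gamma:s\mapsto(q(s),z(s))\in\ell^\infty\times\mathring J$, $s\in\mathbb R$, where $q(s)$ is a heteroclinic orbit from $0$ to $u_*$ at $\mu=z(s)$. Along each $q(s)$, the curves $W^u(0)$ and $W^s(u_*)$ are transverse or have a quadratic tangency. For some $p\in\mathbb Z$ we have $z(s+1)=z(s)$ and $q_n(s+1)=q_{n+p}(s)$.
\end{hyp}

The following non-degeneracy conditions are also used in \cite{B}.

\begin{hyp}\label{h4}
At each tangency on $\Gamma$ the two manifolds move across each other with nonzero speed in $\mu$. Tangencies along different orbits of $\Gamma$ occur at different values of $\mu$.
\end{hyp}

Under Hypothesis~\ref{h4}, $\Gamma$ modulo shifts is a simple closed curve, and we take $1$ to be its least period. The critical points of $z$ are nondegenerate and are exactly the tangencies. We call them \emph{folds}.

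A \emph{$k$-pulse} is a homoclinic orbit of $0$ that follows $2k$ orbits of $\Gamma$ in succession, every second one reflected. We call these $2k$ transitions its \emph{fronts}, and mark a time $t_i$ in each (see \S\ref{ss:match}). The \emph{type} of the pulse is $N=(N_1,\dots,N_{2k-1})$, where $N_j$ counts the iterates strictly between $t_j$ and $t_{j+1}$. Up to a bounded error, $N_j$ is the time spent near $u_*$ for odd $j$, and near $0$ for even $j$. Under Hypothesis~\ref{h4} the times are fixed by an explicit rule (\S\ref{ss:conf}), which makes the type constant along branches. Put $N_0=\min_jN_j$, and call $N$ \emph{palindromic} if $N_j=N_{2k-j}$ for all $j$.

Let $\mathcal F$ be the Baire space of families satisfying Hypotheses~\ref{h1} and~\ref{h2}, with the compact-open $C^\infty$ topology. \emph{Generic} means belonging to the residual subset of $\mathcal F$ defined in \S\ref{ss:gen}. A generic family that satisfies Hypothesis~\ref{h3} also satisfies Hypothesis~\ref{h4}.

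\begin{thm}\label{thm}
Assume Hypotheses~\ref{h1}--\ref{h3} and let $k\ge2$. There is $M_k$ such that a $k$-pulse $u^N$ of type $N$ exists whenever $N_0\ge M_k$. If $F$ is generic, there is $\eta\in(0,1)$, and $u^N$ can be chosen, so that the following hold.
\begin{enumerate}
\item If $N$ is palindromic, then $u^N$ is symmetric, and there are also asymmetric $k$-pulses of type $N$. Every symmetric $k$-pulse of type $N$ lies on a smooth closed curve in $\ell^\infty\times J$. It is on-site if $N_k$ is odd and off-site otherwise.
\item Let $N$ be palindromic and let $\Sigma$ be the symmetric curve through $u^N$. For every saddle-node of $\Sigma$, at $\mu_{\rm sn}$ say, there is a pitchfork on $\Sigma$ with $|\mu_{\rm pf}-\mu_{\rm sn}|=O(\eta^{N_0})$ and the following property. Its two asymmetric branches are mirror images, and are smooth arcs ending at a second pitchfork on $\Sigma$. The two pitchforks are $O(\eta^{N_0})$-close in $\mu$ to saddle-nodes of $\Sigma$ of opposite curvature.
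\item If $N$ is not palindromic, then every $k$-pulse of type $N$ is asymmetric and lies on a smooth closed curve in $\ell^\infty\times J$, whose only bifurcations are saddle-nodes.
\end{enumerate}
\end{thm}

This is \cite[Theorem~2.1]{B}, with the addition that the asymmetric branches return to the isola they left. Two points of its wording need comment.

First, the statement in \cite{B} leaves ``generically'' undefined, and the argument there uses Hypothesis~\ref{h4}. We prove compactness of all branches from Hypothesis~\ref{h4} alone. For smoothness we use genericity in the sense of Baire, because Hypothesis~\ref{h4} says nothing about two fronts of one pulse folding at exactly the same $\mu$.

Second, part~(2) asserts that a suitable pitchfork exists. Proposition~\ref{prop:ex} shows that, under Hypotheses~\ref{h1}--\ref{h4}, its last sentence cannot be claimed for every pitchfork.

\section{Application to Lattice Dynamical Systems}\label{sec:lattice}

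The spatial map of \eqref{nagumo} satisfies Hypotheses~\ref{h1} and~\ref{h2}, with $\cR$ exchanging the coordinates and $u_*=(1,1)$. For small $d>0$, \cite[Proposition~3.1]{B} and its proof provide a loop of fronts with two folds, one near $\mu=0$ and one near $\mu=1$. Proposition~\ref{prop:compact} then shows that multi-pulses of \eqref{nagumo} with long plateaus and gaps do not snake, and Theorem~\ref{thm} applies to generic reversible perturbations of the map.

The next example is not needed for the proof of the theorem.

\begin{prop}\label{prop:ex}
There is an equation $\dot U_n=U_{n+1}+U_{n-1}-f(U_n,\mu)$ that satisfies Hypotheses~\ref{h1}--\ref{h4}, with folds at $\mu=\pm r$, and has compact isolated families of $3$-pulses, with $N_0$ arbitrarily large, as follows. The symmetric curves have six pitchforks near $r$, four near $-r$, and no others. Their saddle-nodes are maxima of $\mu$ near $r$ and minima near $-r$. Hence the pitchforks cannot all be joined in pairs near saddle-nodes of opposite curvature.
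\end{prop}

\begin{proof}
Let $r=1/20$ and $J=[-2r,2r]$. Let $\lambda(\mu)\in[2,4]$ be smooth, equal to $2$ near $r$ and to $4$ near $-r$. Choose a smooth $f$ with
\[
f(U,\mu)=\begin{cases}(\lambda+\lambda^{-1})U,&U\le1/3,\\
1+2v/\lambda+v^2+\mu^2-r^2,&U=\tfrac12+v,\ |v|\le1/10,\\
2-(\lambda+\lambda^{-1})(1-U),&U\ge2/3.\end{cases}
\]
Consider profiles with $U_0=\frac12+v$, and with $U_{-n}=\lambda^{-n}U_0$ and $1-U_n=\lambda^{-n}(1-U_0)$ for $n\ge1$. Such a profile is a front exactly when $v^2+\mu^2-r^2=0$. This expression measures the splitting of $W^u(0)$ and $W^s(u_*)$, so the hypotheses hold with $p=0$.

Place six interface sites, with values $\frac12+v_i$, at successive distances $L,2L-2,L,2L-2,L$. Elsewhere the equation is linear. With $\kappa_L=(\lambda-\lambda^{-1})/(\lambda^L-\lambda^{-L})$, solving it leaves
\[
v_i^2+\mu^2-r^2=-\kappa_L\big(\tfrac12-v_{i'}-\lambda^{-L}(\tfrac12-v_i)\big)
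+\chi_i\kappa_{2L-2}\big(\tfrac12+v_{i''}-\lambda^{2-2L}(\tfrac12+v_i)\big).
\]
Here $i'$ and $i''$ are the neighbours of $i$ across a plateau and across a gap, $\chi_1=\chi_6=0$, and $\chi_i=1$ otherwise. The solutions with $|v_i|\le1/10$ satisfy $|v_i|\le r+O(\kappa_L)$, so they form a compact isolated family. Put $v_i=\kappa_L\tau_i$ and $\kappa_L^2\nu=r^2-\mu^2-\kappa_L(1-\lambda^{-L})/2$. Up to affine terms with coefficients $O(\kappa_L)$, the system becomes
\[
\tau_i^2=\nu+\tau_{i'}+\chi_i\rho,\qquad \rho=\frac{\lambda^2}{2(\lambda-\lambda^{-1})}.
\]
If one $|\tau_i|$ is large then all are, and the Jacobian is diagonally dominant. So bifurcations occur only for bounded $\tau$ and $\nu$. Then $\mu$ is near $r$, where $\rho=4/3$, or near $-r$, where $\rho=32/15$.

For symmetric solutions of the limit system put $P=\tau_1+\tau_2+1$. The equations read
\[
\tau_2-\tau_1=\rho/P,\qquad (2\tau_3-1)^2=4\nu+4\rho+1=\Theta(P):=(P-2)^2+\rho^2/P^2+2\rho .
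\]
The function $\Theta$ is positive, proper and strictly convex on each half-line. We obtain four regular arcs, and on each the only critical point of $\nu$ is a nondegenerate minimum. On antisymmetric vectors the Jacobian has determinant
\[
(4\tau_1\tau_2-1)(2\tau_3+1)=\tfrac12P\,\Theta'(P)(2\tau_3+1).
\]
This vanishes at the four minima, and where $\tau_3=-\frac12$, which requires $\Theta(P)=4$. For $\rho=4/3$ we have $\Theta(2)<4$, while $\Theta>4$ for $P<0$, so there are two further zeros. For $\rho=32/15$ we have $\Theta>4$, so there are none.

All these zeros are simple and persist for large $L$. For finite $L$ the Jacobian is tridiagonal with nonzero off-diagonal entries, so its kernel is at most one-dimensional. At each zero a simple eigenvalue therefore crosses $0$ with nonzero speed, and exactly one curve bifurcates \cite{CR}. It consists of two mirror-image branches.
\end{proof}

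\section{Proofs}\label{sec:proofs}

Constants may depend on $F$ and $k$ but not on $N$, and $N_0$ is always large.

\subsection{Local Coordinates}

Near each saddle, let $y$ be a smooth defining function of the local stable manifold, and put $x=y\circ\cR$. In these coordinates
\[
\cR(x,y)=(y,x),\qquad F(x,y)=(\alpha x,\beta y),
\]
where $\alpha,\beta$ are smooth functions of $(x,y,\mu)$. On small disjoint boxes $V_e=\{|x|,|y|\le\delta\}$, $e\in\{0,*\}$, we have $0<\alpha,\beta^{-1}\le\theta<1$. Choose the signs so that the orbits of $\Gamma$ leave $0$ along $y>0$ and approach $u_*$ along $x>0$. Fix $\eta\in(\theta,1)$.

\begin{lem}\label{lem:pass}
Let $\delta$ be small. For $L\ge0$ and $|a|,|b|\le\delta$ there is exactly one orbit segment $(x_n,y_n)_{n=0}^L$ in $V_e$ with $x_0=a$ and $y_L=b$. It satisfies
\[
y_0=h(a,b),\qquad x_L=h(b,a),
\]
where $h=h^e_L(a,b,\mu)$ is smooth, has the sign of $b$, and obeys $\|h\|_{C^1}\le C\eta^L$.
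\end{lem}

\begin{proof}
The segments are the fixed points in $V_e^{L+1}$ of
\[
x_n=a\prod_{i<n}\alpha(x_i,y_i),\qquad y_n=b\prod_{n\le i<L}\beta(x_i,y_i)^{-1}.
\]
In the supremum norm, a product of $n$ of these factors has derivative $O(n\theta^n)$. For small $\delta$ the right-hand side is therefore a contraction, uniformly in $L$. Its fixed point is smooth in $(a,b,\mu)$, with uniformly bounded first derivatives. The formula for $y_0$ gives the sign and the bound. The mirror image of the segment has data $(b,a)$, which gives $x_L=h(b,a)$.
\end{proof}

\subsection{Matching}\label{ss:match}

Write $\gamma_n(s)=(q_n(s),z(s))$, and let $z$ attain its maximum at $s=0$. By compactness there is an integer $c$ with the following property. If $s,s'\in[-1,2]$ and $z(s)=z(s')$, then $q_n(s)$ lies strictly between $q_{n-c}(s')$ and $q_{n+c}(s')$, both on $W^u(0)$ and on $W^s(u_*)$. Put
\[
\Lambda=\{\gamma_n(s):|n|\le ck,\ -1\le s\le2\}.
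\]
Choose $m$ so that $F^{-l}\Lambda\subset\mathring V_0$ and $F^l\Lambda\subset\mathring V_*$ for all $l\ge m$. On a thin compact neighbourhood $\cU$ of $\Lambda$ define
\[
(g^0,\phi^0)=(x,y)\circ F^{-m},\qquad(\phi^*,g^*)=(x,y)\circ F^m,\qquad g=(g^0,g^*).
\]
Thus $g^0$ and $g^*$ are defining functions of $W^u(0)$ and $W^s(u_*)$, and $\phi^0,\phi^*>0$ measure position along these curves.

Let $e(j)=*$ for odd $j$ and $e(j)=0$ for even $j$. Given an orbit $u$ and times $t_1<\dots<t_{2k}$, put $w_i=u_{t_i}$ for odd $i$ and $w_i=\cR u_{t_i}$ for even $i$. Put $t_0=-\infty$ and $t_{2k+1}=\infty$. The times are a \emph{marking}, and $u$ is a \emph{$k$-pulse}, if each $(w_i,\mu)$ lies in $\cU$ and
\[
u_n\in V_{e(j)}\quad\text{for }t_j+m\le n\le t_{j+1}-m,\quad 0\le j\le2k .
\]
The maximal run of iterates in $V_{e(j)}$ containing these is \emph{passage $j$}. The passages are exactly the maximal runs of at least $2m$ iterates in a single box. So they do not depend on the marking, and the times of two markings differ by less than $2m$.

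For $1\le j<2k$ and $e=e(j)$ we have $x_{t_j+m}=\phi^e(w_j)$ and $y_{t_{j+1}-m}=\phi^e(w_{j+1})$. By Lemma~\ref{lem:pass}, marked pulses of type $N$ correspond to the solutions in $\cU$ of
\begin{equation}\label{match}
\begin{gathered}
g^e(w_j)=h\big(\phi^e(w_j),\phi^e(w_{j+1})\big),\qquad
g^e(w_{j+1})=h\big(\phi^e(w_{j+1}),\phi^e(w_j)\big)\qquad(1\le j<2k),\\
g^0(w_1)=g^0(w_{2k})=0,
\end{gathered}
\end{equation}
where $h=h^e_{N_j+1-2m}$. With $\eps=\eta^{N_0}$, this system says that $g(w_i,\mu)=O(\eps)$ in $C^1$ for every $i$.

\medskip\noindent\textbf{Existence.}
Take transverse points $\gamma_0(s_1),\dots,\gamma_0(s_{2k})\in\Lambda$ at a common parameter value. At these points $D_wg$ is invertible. So for every type with $N_0$ large, \eqref{match} has a unique nearby solution at that parameter value. We call it the pulse \emph{glued} from $s_1,\dots,s_{2k}$. If the $s_i$ and the type are palindromic, uniqueness makes it symmetric.

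It remains to see that $\Gamma$ has a transverse point. Parametrize $W^u(0)$ by $\xi$, and let $D(\xi,\mu)$ be the restriction of $g^*$ to it. Suppose that $D_\xi$ vanishes along $\Gamma$. At $s=0$ we have $z'=0$, hence $\xi'\ne0$, and differentiating gives $D_{\xi\xi}=0$. This contradicts Hypothesis~\ref{h3}. The first assertion of Theorem~\ref{thm} follows.

\medskip
From now on we assume Hypothesis~\ref{h4}. Then $g$ is a submersion along $\Lambda$, so each $(w_i,\mu)$ is \emph{close}, by which we mean $O(\eps)$-close, to a point $\gamma_n(s)$. By changing $t_i$ we obtain another marking in which $(w_i,\mu)$ is close to any chosen point of $\Lambda$ on the same heteroclinic orbit.

\subsection{Confinement}\label{ss:conf}

In the coordinates $(\phi^*,g^*)$, let $\sigma(s)$ be the sign of $\partial g^0/\partial\phi^*$ at $\gamma_0(s)$. It vanishes exactly at the folds and changes sign there. For a marked pulse put
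\[
\psi=\phi^*(w_2)-\phi^*(w_1).
\]

\begin{lem}\label{lem:signs}
Let $u$ be a marked $k$-pulse with $k\ge2$.
\begin{enumerate}
\item[(a)] If $1\le j<2k$ and $j\ne k$, then $x_n\ne y_{n'}$ for all times $n\le n'$ in passage $j$. In particular $\psi\ne0$.
\item[(b)] Fix $s$ with $\sigma(s)\ne0$. If $w_1$ and $w_2$ are both close to $q_0(s)$ and $\mu$ is close to $z(s)$, then $\operatorname{sign}\psi=\sigma(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x_n=y_{n'}$, then Lemma~\ref{lem:pass} gives $u_{n'}=\cR u_n$, so $u$ is symmetric about $(n+n')/2$. This reflection reverses the order of the $2k-1$ finite passages and fixes passage $j$. Hence $j=k$.

(b) By \eqref{match} we have $g^0(w_1)=0<g^0(w_2)$ and $g^*(w_2)-g^*(w_1)=O(\eps)\psi$. The mean value theorem gives
\[
0<g^0(w_2)-g^0(w_1)=\Big(\frac{\partial g^0}{\partial\phi^*}(\gamma_0(s))+O(\eps)\Big)\psi .\qedhere
\]
\end{proof}

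We use these signs to give each pulse a \emph{canonical} marking, whose times are locally constant functions of the pulse.

\medskip\noindent\textbf{Step 1: one of the first two fronts.}
Fix $\mu_1$ slightly below $z(0)$. In one period it is attained at exactly two points $s_-<0<s_+$, and $\sigma(s_-)=-\sigma(s_+)$. Reversing $s$ from the outset if necessary, assume that $\phi^*(\gamma_0(s_-))<\phi^*(\gamma_0(s_+))$. Let $i_0=2$ if $\sigma(s_+)=1$, and $i_0=1$ otherwise. Define $t_{i_0}$ by two rules.
\begin{itemize}
\item If $\mu\le\mu_1$, mark front $i_0$ close to $\gamma_0([s_+,s_-+1])$.
\item If $\mu\ge\mu_1$, first mark fronts $1$ and $2$ close to $\gamma_0([s_-,s_+])$ and compute $\psi$. If $\sigma(s_+)\psi>0$, keep $t_{i_0}$. Otherwise mark front $i_0$ close to $\gamma_0([s_-+1,s_++1])$.
\end{itemize}
Each of these arcs covers less than one period, so it is disjoint from its iterates. Since also $\psi\ne0$, each rule gives a unique and locally constant time.

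The rules agree at $\mu=\mu_1$. Indeed, Lemma~\ref{lem:signs}(b) gives the following signs in the preliminary marking:
\[
\begin{array}{c|cccc}
\text{positions of fronts }1,2&(s_-,s_+)&(s_+,s_-)&(s_+,s_+)&(s_-,s_-)\\\hline
\operatorname{sign}\psi&+1&-1&\sigma(s_+)&-\sigma(s_+)
\end{array}
\]
So $\sigma(s_+)\psi>0$ exactly when front $i_0$ is at $s_+$. Both rules then place it at $s_+$, and otherwise both place it at $s_-+1$.

\medskip\noindent\textbf{Step 2: the rest of the left half.}
In a finite passage $x_n$ decreases and $y_n$ increases. For $j=i_0,\dots,k-1$ in turn, define $t_{j+1}$ by
\begin{equation}\label{exit}
y_{t_{j+1}-m-1}<x_{t_j+m}<y_{t_{j+1}-m}.
\end{equation}
In words, the orbit is marked when it leaves the saddle at the distance at which it entered. If $i_0=2$, define $t_1$ by the reversed rule $x_{t_1+m+1}<y_{t_2-m}<x_{t_1+m}$.

Suppose the front already marked is close to $\gamma_n(s)$. By the choice of $c$, the rule marks its neighbour close to some $\gamma_{n'}(s')$ with $s'\in[0,1]$ and $|n'-n|\le c$. All the marked points are therefore close to $\Lambda$. Lemma~\ref{lem:signs}(a) excludes equality in the rules, so these times are unique and locally constant.

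\medskip\noindent\textbf{Step 3: the right half.}
Apply Steps 1 and 2 to the mirror image of $u$, obtaining $\tilde t_1,\dots,\tilde t_k$. Put $t_{2k+1-i}=-\tilde t_i$.

\medskip
The type of a pulse now refers to its canonical marking. Let $\cP_N\subset\ell^\infty\times J$ be the set of $k$-pulses of type $N$ with $t_1=0$.

\begin{prop}\label{prop:compact}
Under Hypotheses~\ref{h1}--\ref{h4}, $\cP_N$ is compact, and it is open in the set of all bounded orbits. If it contains a symmetric orbit, then $N$ is palindromic and the centre of symmetry is $(t_k+t_{k+1})/2$.
\end{prop}

\begin{proof}
The solutions of \eqref{match} in $\cU$, with $t_1=0$, form a compact set. The canonical times are locally constant on it. So $\cP_N$, where they equal the given times, is an open and closed subset. A canonical marking satisfies the conditions of \S\ref{ss:match} with room to spare, so it also marks every orbit that is nearby in $\ell^\infty\times J$. This gives openness. Finally, if $u_n=\cR u_{l-n}$ for all $n$, then Step 3 gives $t_{2k+1-i}=l-t_i$.
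\end{proof}

\subsection{The Pulse $u^N$}

The folds cut the $s$-axis into intervals on which $z$ is monotone. Let $I_2\subset[0,1]$ be one for which $z(I_2)$ is shortest, and let $I_1,I_3$ be its neighbours. Choose a regular value $\bar\mu<\mu_1$ of $z$ in $z(I_2)$. It is attained at some $\bar s\in I_2$ and some $\bar s'\in I_1$. Name these two points $s_1,s_2$, in the order for which
\[
\operatorname{sign}\big(\phi^*(\gamma_0(s_2))-\phi^*(\gamma_0(s_1))\big)=\sigma(\bar s).
\]
Continue alternately up to $s_k$, put $s_{2k+1-i}=s_i$, and glue.

For these pulses, each inequality in Step 2 compares points close to two different heteroclinic orbits, so its outcome does not depend on the type. The canonical times therefore differ from the gluing times by fixed amounts, which are opposite for fronts $i$ and $2k+1-i$. Hence every canonical type $N$ with $N_0$ large is attained, and palindromic types are attained by symmetric pulses. This defines $u^N\in\cP_N$.

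\begin{lem}\label{lem:trap}
Along any path in $\cP_N$ that starts at $u^N$, the only folds a front can approach are the two ends of $I_2$, modulo the period.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ has more than two folds per period. The fold values are distinct, so $z(I_1)$ and $z(I_3)$ are strictly longer than $z(I_2)$. Enlarge $z(I_2)$ slightly at both ends to an interval $J'$. The part $I$ of $I_1\cup I_2\cup I_3$ above $J'$ is an interval. Above each end of $J'$ it has exactly one point, which is an end of $I$, and there $\sigma=-\sigma(\bar s)$.

Follow the path with the gluing times. While $\mu\in J'$, every front stays close to $\gamma_0(I)$ by continuity. So these times remain a marking, and $\psi$ keeps its initial sign $\sigma(\bar s)$. If $\mu$ reached an end of $J'$, fronts $1$ and $2$ would be close to the same end of $\gamma_0(I)$. Lemma~\ref{lem:signs}(b) would then give $\psi$ the opposite sign.
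\end{proof}

\subsection{Generic Families}\label{ss:gen}

Parametrize $W^u(0)$ locally by $\xi$. Suppose that a symmetric orbit has $u_n=\cR u_{n+l}$. The involution $\cR F^l$ fixes $u_n$, reverses orientation, and exchanges $W^u(0)$ and $W^s(0)$. Take local coordinates in which it is $(X,Y)\mapsto(X,-Y)$, and write $W^u(0)$ as $(X,Y)(\xi,\mu)$. We call $F$ \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] At every heteroclinic orbit from $0$ to $u_*$, and every asymmetric homoclinic orbit of $0$, a defining function $D(\xi,\mu)$ of the stable manifold, restricted to $W^u(0)$, has $D_\xi\ne0$ or $D_\mu D_{\xi\xi}\ne0$. No two heteroclinic tangencies share a value of $\mu$.
\item[(G2)] At every symmetric homoclinic orbit of $0$, if $Y_\xi=0$ then $Y_\mu Y_{\xi\xi}\ne0$. If $X_\xi=0$, so that $W^u(0)$ is a graph $X=E(Y,\mu)$, then $E_{Y\mu}E_{YYY}\ne0$.
\end{enumerate}
These conditions describe the contact of $W^u(0)$ with a stable manifold or with the fixed curve of the involution. They do not depend on the choices made.

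\begin{lem}
The generic families form a residual subset of $\mathcal F$.
\end{lem}

\begin{proof}
The triples $(F,u,\mu)$ in question form a separable metric space, so it is enough to argue near one of them. We show that only a closed nowhere dense set of nearby families has an orbit of the same kind, in a small closed neighbourhood of $(u,\mu)$, that violates the condition. Closedness follows from the continuous dependence of local invariant manifolds on $F$.

Take a small disc $O$ about some $u_n$ with $n\ll0$, and diffeomorphisms $\Phi=\Phi_\mu$ equal to the identity outside $O$. The family
\[
\tilde F=\Phi F\cR\Phi^{-1}\cR
\]
is reversible, because $\tilde F\cR$ is conjugate to the involution $F\cR$. It differs from $F$ only on $F^{-1}O\cup\cR O$. If $u$ is not symmetric, then $\cR O$ misses the closure of $u$. If $u$ is symmetric, take $l\in\{0,1\}$ above. Then only the half of $u$ up to its centre matters, and $\cR O$ misses the closure of that half. In both cases the only relevant effect is to replace the germ of $W^u(0)$ at $u_n$ by its image under $\Phi$.

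Let $\Phi-\mathrm{id}$ be a cut-off function times a cubic polynomial in $(u,\mu)$. The $3$-jet of the parametrized manifold then depends submersively on the coefficients, and the same holds for all nearby families. A violation imposes three independent equations on this jet, while $(\xi,\mu)$ has only two components. By Sard's theorem, almost all small coefficients give no violation. Two simultaneous heteroclinic tangencies impose four equations on three variables, and are removed in the same way with two discs.
\end{proof}

Hypotheses~\ref{h3} and~\ref{h4} together persist under perturbation, by the implicit function theorem. So generic families are dense among those that satisfy them. From now on $F$ is generic.

\medskip\noindent\textbf{Proof of part (3).}
By Proposition~\ref{prop:compact}, $\cP_N$ is compact and open among the bounded orbits, and it contains no symmetric orbit. By (G1) it is a smooth one-dimensional manifold, on which the only tangencies are nondegenerate saddle-nodes. It is therefore a finite union of closed curves. \qed

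\subsection{Symmetric Pulses and Pitchforks}

Let $N$ be palindromic. A pulse is determined by $\xi=\phi^0(w_1)$ and $\mu$, so $\cP_N$ embeds in the $(\xi,\mu)$-plane. Reflection about $(t_k+t_{k+1})/2$ acts on $\cP_N$ and fixes exactly the symmetric pulses.

For $(\xi,\mu)$ near $\cP_N$, follow the orbit on $W^u(0)$ through passage $k$ and put
\[
a=x_{t_k+m},\qquad b=y_{t_{k+1}-m},\qquad X=a+b,\qquad Y=b-a .
\]
By Lemma~\ref{lem:pass}, $(a,b)$ are coordinates near $u_{t_k+m}$, and the reflection exchanges them. So $(X,Y)$ are coordinates as in (G2), and the symmetric pulses are the zeros of $Y$.

By (G2) and compactness, the symmetric pulses form finitely many smooth closed curves. They are on-site exactly when $(t_k+t_{k+1})/2$ is an integer, that is, when $N_k$ is odd.

Let $\Sigma$ be one of these curves, oriented by $(\dot\xi,\dot\mu)=(-Y_\mu,Y_\xi)$. Its saddle-nodes are the zeros of $Y_\xi$, and their \emph{curvature} is the sign of $\ddot\mu\ne0$. Near a point of $\Sigma$, pulses correspond to the solutions of
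\[
X(\xi,\mu)=X(\xi',\mu),\qquad Y(\xi,\mu)=-Y(\xi',\mu).
\]
If $X_\xi\ne0$, then $\xi=\xi'$, so no asymmetric pulse is nearby. If $X_\xi=0$, the equations become
\[
0=E(Y,\mu)-E(-Y,\mu)=2Y\big(E_{Y\mu}(\mu-\mu_{\rm pf})+\tfrac16E_{YYY}Y^2+\cdots\big).
\]
This is a nondegenerate pitchfork, whose two mirror-image branches leave on opposite sides of $\Sigma$. Since $X_\xi=E_YY_\xi$, the pitchforks are simple zeros of $X_\xi$ on $\Sigma$. The \emph{sign} of a pitchfork is the sign of the derivative of $X_\xi$ along $\Sigma$. These signs alternate around $\Sigma$.

\begin{lem}\label{lem:chord}
The two branches from a pitchfork on $\Sigma$ are smooth arcs. They end at a second pitchfork on $\Sigma$, of the opposite sign.
\end{lem}

\begin{proof}
By (G1) the asymmetric pulses form a smooth one-dimensional manifold. Since $\cP_N$ is compact, each branch is an arc that ends at a pitchfork. One of the two branches lies inside the Jordan curve $\Sigma$, and its mirror image lies outside. They end at the same symmetric pulse, which must therefore lie on $\Sigma$.

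So exactly one inner branch meets each pitchfork of $\Sigma$, and these branches are disjoint chords. The pitchforks on either side of a chord are paired with each other, so their number is even. The two ends of the chord therefore have opposite signs.
\end{proof}

\begin{lem}\label{lem:cone}
At a point of $\Sigma$ where no front is within $\sqrt\eps$ of a fold, $X_\xi Y_\xi>0$.
\end{lem}

\begin{proof}
Along $\Gamma$ the zeros of $\det D_wg$ are simple, so $\|D_wg(w_i,\mu)^{-1}\|=O(\eps^{-1/2})$. The orbits on $W^u(0)$ satisfy the equations \eqref{match} for $g(w_1),\dots,g(w_k)$, with $b$ in place of $\phi^e(w_{k+1})$. Differentiating in $\xi$ gives
\[
\max_{i\le k}|\partial_\xi w_i|\le C\sqrt\eps\,\Big(\max_{i\le k}|\partial_\xi w_i|+|b_\xi|\Big).
\]
Since $a=\phi^{e(k)}(w_k)$, it follows that $|a_\xi|\le\frac12|b_\xi|$. The two derivatives do not vanish together, so $X_\xi Y_\xi=b_\xi^2-a_\xi^2>0$.
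\end{proof}

\noindent\textbf{Proof of parts (1) and (2).}
Let $\Sigma$ be the curve through $u^N$. By Lemma~\ref{lem:cone}, at each saddle-node or pitchfork some front is within $\sqrt\eps$ of a fold $\hat s$. This implies $|\mu-z(\hat s)|\le C_1\eps$ for a fixed $C_1$.

Suppose that $\hat s$ is a maximum of $z$. Follow $\Sigma$ in both directions for as long as $\mu\ge z(\hat s)-2C_1\eps$. The front stays near $\hat s$, so $\mu\le z(\hat s)+O(\eps)$ throughout. As $\Sigma$ also passes through the regular value $\bar\mu$, we obtain a proper arc of $\Sigma$, which we call a \emph{turn}. Both of its ends are at $\mu=z(\hat s)-2C_1\eps$, where Lemma~\ref{lem:cone} applies.

Along the turn, $\dot\mu=Y_\xi$ passes from positive to negative, and hence so does $X_\xi$. The turn therefore contains a saddle-node of negative curvature, and the signs of its pitchforks sum to $-1$. In the same way, a turn at a minimum of $z$ contains a saddle-node of positive curvature, and the signs of its pitchforks sum to $+1$.

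By Lemma~\ref{lem:trap}, all turns of $\Sigma$ lie at two levels of $\mu$: the maximum and the minimum of $z$ on $I_2$. Take any saddle-node of $\Sigma$. The signs of all pitchforks at its level have nonzero sum. By Lemma~\ref{lem:chord}, a branch with both ends at this level contributes zero to the sum. So some branch joins this level to the other one. Its ends lie in turns that contain saddle-nodes of opposite curvature, and $\mu$ varies by $O(\eps)=O(\eta^{N_0})$ at each level. This proves part~(2).

The closed curve $\Sigma$ has a saddle-node, so $\cP_N$ contains asymmetric pulses. This completes the proof of part~(1) and of Theorem~\ref{thm}. \qed

\section{Discussion}\label{sec:disc}

The special choice of $u^N$ matters only for the last sentence of part~(2). Consider any symmetric curve in $\cP_N$ that is not confined to an $O(\eta^{N_0})$-neighbourhood of a fold value. This includes the curve through any symmetric pulse glued at a fixed regular value of $\mu$. The proof shows that each saddle-node has a pitchfork in the same turn, and that each asymmetric branch returns to the same curve at a pitchfork of opposite sign.

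The curvature statement also holds on such a curve in two cases. The first is when $\Gamma$ has only two folds, as for \eqref{nagumo}. The second is when each turn contains a single pitchfork, and then it holds for every branch. Proposition~\ref{prop:ex} shows that a turn can contain three. When $\Gamma$ has more than two folds, we do not know whether every such curve has the property proved for the curve through $u^N$.

The argument is planar in two places: it orders the points of one-dimensional invariant manifolds, and it uses the Jordan curve theorem. The four-dimensional reversible conservative systems of \cite{Beck,KLSW} have two-dimensional return maps on their energy levels. It is natural to ask whether similar signs confine their multi-pulses.

\end{document}
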